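\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\mf}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\noindent{\LARGE\bf Pure $\mathrm{SU}(2)$ gauge theory in an arbitrary $\Omega$-background\\[2pt] and Cauchy kernels}
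\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the instanton partition function of the pure $\mathcal N=2$ $\mathrm{SU}(2)$ gauge theory is an exponential times the Fredholm determinant of an explicit Cauchy kernel, for all nonzero complex $\ep_1,\ep_2$. The dual partition function, whenever its perturbative part converges absolutely, has a representation of the same kind. This removes the self-duality assumption from the determinantal part of a theorem of Gavrylenko and Lisovyy. The kernel has to change: for $\ep_1+\ep_2\ne0$, Nekrasov's individual terms cannot be principal minors of a block kernel of their type.
\end{abstract}

\section{Introduction}

The Painlev\'e/gauge theory correspondence goes back to the conjecture of Gamayun, Iorgov and Lisovyy \cite{GIL12,GIL13} that generic Painlev\'e tau functions are Fourier series of instanton partition functions. Its simplest instance is the pure $\mathrm{SU}(2)$ theory. Let $\mathcal Z(t\,|\,a)=1+O(t)$ be the instanton partition function \cite{Nek} in the $\Omega$-background $(\ep_1,\ep_2)$, where $a=a_1-a_2$ is the Coulomb parameter. Following \cite{NO}, one forms the dual partition function
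\begin{equation}\label{dual}
\mathcal Z^{\rm dual}(t\,|\,a,\eta)=\sum_{n\in\Zb}c_n\,\mathcal Z(t\,|\,a+2n\ep_1),\qquad
c_n=e^{4\pi in\eta}\,\mathcal Z_{\text{1-loop}}(a+2n\ep_1)\,t^{\Delta(a+2n\ep_1)},
\end{equation}
with $\Delta(a)=-a^2/(4\ep_1\ep_2)$. For $\ep_1=-\ep_2=1$ and $a\notin\Zb$, Gavrylenko and Lisovyy \cite[Theorem 4.4]{GL17} proved that (\ref{dual}) is $c_0$ times the Fredholm determinant of a generalized Bessel kernel, and that it is the tau function of Painlev\'e III ($D_8$).

Determinant formulas are also known for linear quivers \cite{GL16,CGL}, in higher rank \cite{GIL18} and on the torus \cite{DDG}. Another family comes from quantum mirror curves \cite{BGT,GGH}. In all these works the four-dimensional background is self-dual, $\ep_1+\ep_2=0$, which is the free fermion point. Elsewhere, series of the form (\ref{dual}) are related to quantum Painlev\'e equations \cite{BGM,BST} and, for $\ep_2=-2\ep_1$, to factors of the classical tau function \cite{BS}. We know of no earlier Fredholm determinant formula for general $\ep_1,\ep_2$.

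The aim of this paper is to give one. Call $\ep_1/\ep_2$ the \emph{slope}, and let $\Lc$ be the closure of $\Zb\ep_1+\Zb\ep_2$. For all $\ep_1,\ep_2\in\Cb^*$ and $a\notin\Lc$ we show that
\begin{equation}\label{main}
\mathcal Z(t\,|\,a)=\exp\Bigl(\frac{t}{2\ep_1^2\ep_2^2}\Bigr)\det(1-K_a),\qquad
K_a(x,y)=\frac{\Delta(a)-q(x)}{\bigl(q(x)-p(y)\bigr)\bigl(\Delta(a)-p(y)\bigr)} .
\end{equation}
In the self-dual case, $a\notin\Lc$ is exactly the condition of \cite{GL17}. For non-real slopes the operator acts on sequences indexed by $\Nb^2$, with weights that are products of linear factors. For real slopes it acts on functions on a two-dimensional contour, with a weight that is a ratio of double gamma functions. In both cases all minors of the kernel factorize. The dual partition function is obtained by changing a rank one part of $K_a$. Even at the self-dual point, (\ref{main}) adds something to \cite{GL17}: each Fourier coefficient of the Painlev\'e tau function is itself a Fredholm determinant.

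The input is Zamolodchikov's recursion \cite{Zam}, carried over to Nekrasov functions in \cite{Pog,FL,HJS}. It is a linear system, whose solution by iteration was studied in \cite{Per}. Cramer's rule solves it as a ratio of two determinants, and two further steps lead to (\ref{main}). The first is to show that the denominator is an exponential. Here we use ideas from soliton theory: the nonlocal Riemann-Hilbert problem \cite{ZM}, Sato's formula for wave functions \cite{DJKM} and the Cauchy-Baker-Akhiezer kernel \cite{GO}. The second step deals with real slopes. There the recursion has small denominators, and at rational slopes, the self-dual one included, its terms are infinite \cite[Section 4.3.3]{Rib}. We replace it by an integral equation built from a product of two double sine functions, known from quantum Teichm\"uller theory and the $q$-Toda chain \cite{Kas,KLS}. The method uses that the Coulomb branch is one-dimensional, and we make no claim about higher rank.

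Section~\ref{sec2} converts the pole structure of $\mathcal Z$ into a linear equation with Cauchy kernel. In Section~\ref{sec3} we compute the associated determinants and obtain (\ref{main}) as Theorem~\ref{thmain}. Section~\ref{sec4} contains the principal minor expansion (Theorem~\ref{thseries}), the obstruction to an expansion over Young diagrams (Proposition~\ref{nogo}) and the formula for the dual partition function (Theorem~\ref{thdual}).

\section{Pole structure and Riemann-Hilbert setup}\label{sec2}

Throughout, $\Nb=\{1,2,\ldots\}$, and $C$ denotes a positive constant that may change from line to line.

\subsection{Nekrasov functions}

Put $a_1=-a_2=a/2$. The instanton partition function is the series $\mathcal Z(t\,|\,a)=\sum_{k\ge0}Z_kt^k$, where
\begin{equation}\label{nek}
Z_k=\sum_{|Y_1|+|Y_2|=k}Z_{Y_1,Y_2},\qquad
Z_{Y_1,Y_2}=\prod_{\alpha,\beta=1}^2\ \prod_{(i,j)\in Y_\alpha}\frac1{e_{\alpha\beta}(i,j)\bigl(\ep_1+\ep_2-e_{\alpha\beta}(i,j)\bigr)} .
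\end{equation}
Here $e_{\alpha\beta}(i,j)=a_\alpha-a_\beta-\ep_1\bigl((Y_\beta')_j-i\bigr)+\ep_2\bigl((Y_\alpha)_i-j+1\bigr)$, and $Y'$ is the transposed diagram. At positive rational slopes single terms may be infinite, but their sum $Z_k$ is regular, see Lemma~\ref{lemcoef}. Convergence in $t$, studied for instance in \cite{ABT,LF}, will not be assumed.

The function $Z_k$ is even in $a$. We regard it as a rational function $Z_k(z)$ of $z=\Delta(a)$ and write $Z(z)=\sum_kZ_k(z)t^k$. Set
\begin{equation}\label{pqR}
\begin{gathered}
\lambda_{m,n}=m\ep_1+n\ep_2,\qquad p_{mn}=\Delta(\lambda_{m,n}),\qquad q_{mn}=\Delta(\lambda_{m,-n})=p_{mn}+mn,\\
R_{mn}=\frac1{2\ep_1\ep_2}\prod_{\substack{-m<k\le m,\ -n<l\le n\\ (k,l)\ne(0,0),\,(m,n)}}\frac1{k\ep_1+l\ep_2}.
\end{gathered}
\end{equation}
We use the following identity of rational functions of $z,\ep_1,\ep_2$. It is \cite[Eq.~(35)]{HJS}, with the normalization $\ep_1\ep_2=1$ removed by homogeneity:
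\begin{equation}\label{rec}
Z_k(z)=\sum_{m,n\ge1,\ mn\le k}\frac{R_{mn}\,Z_{k-mn}(q_{mn})}{z-p_{mn}},\qquad k\ge1 .
\end{equation}
Each term of (\ref{nek}) is $O(z^{-k})$ at infinity. Hence
\begin{equation}\label{infty}
\lim_{z\to\infty}zZ_k(z)=R_{11}\delta_{k,1}\quad(k\ge1),\qquad R_{11}=\frac1{2\ep_1^2\ep_2^2}.
\end{equation}

\subsection{Adjoint series}

Let $Z^\vee(\Delta(a))=\sum_kZ_k^\vee(\Delta(a))t^k$ be the partition function in the background $(\ep_1,-\ep_2)$, where $\Delta$ still refers to $(\ep_1,\ep_2)$. In conformal field theory this is the map $c\mapsto26-c$, cf.\ \cite{RT}.

The coefficient $R_{mn}$ is invariant under $\ep_2\mapsto-\ep_2$. Indeed, the factors with $|l|<n$ are permuted, while the prefactor and the product of the $2m-1$ factors with $l=n$ both change sign. Thus (\ref{rec}) gives
\begin{equation}\label{recv}
Z^\vee_k(w)=\sum_{mn\le k}\frac{R_{mn}\,Z^\vee_{k-mn}(p_{mn})}{q_{mn}-w},\qquad k\ge1 .
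\end{equation}
Define a third series $\chi(z,w)=\sum_k\chi_k(z,w)t^k$ by the recursion (\ref{rec}) in the variable $z$, with the initial term $\chi_0=1/(z-w)$.

\begin{lemma}\label{lemchi}
For all $k\ge0$,
\begin{equation}\label{chi}
(z-w+k)\,\chi_k(z,w)=\sum_{j=0}^kZ_{k-j}(z)\,Z_j^\vee(w).
\end{equation}
In particular, for $k\ge1$,
\begin{equation}\label{bil}
\lim_{z\to\infty}z\chi_k(z,w)=Z_k^\vee(w),\qquad Z_k(z)=-\sum_{j=1}^kZ_{k-j}(z)\,Z_j^\vee(z+k).
\end{equation}
\end{lemma}
\begin{proof}
Denote the right side of (\ref{chi}) by $B_k(z,w)$ and use induction on $k$. Since $z-w+k=(z-p_{mn})+(q_{mn}-w+k-mn)$, the left side equals
\[
\sum_{mn\le k}R_{mn}\,\chi_{k-mn}(q_{mn},w)+\sum_{mn\le k}\frac{R_{mn}\,B_{k-mn}(q_{mn},w)}{z-p_{mn}} .
\]
By (\ref{rec}), the second sum is $B_k(z,w)-Z_k^\vee(w)$. Iterating the definition of $\chi$ turns the first sum into
\[
\sum\frac{R_{x_1}\cdots R_{x_r}}{(q_{x_1}-p_{x_2})\cdots(q_{x_{r-1}}-p_{x_r})(q_{x_r}-w)},
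\]
taken over all sequences $x_j=(m_j,n_j)$ with $\sum_jm_jn_j=k$. Iterating (\ref{recv}) gives the same expression for $Z_k^\vee(w)$, which proves (\ref{chi}). For $k\ge1$ the only poles of $\chi_k$ are $z=p_{mn}$ and $w=q_{mn}$. We may therefore put $w=z+k$ in (\ref{chi}). This and the limit $z\to\infty$ give (\ref{bil}).
\end{proof}

\subsection{Cauchy data}\label{secdata}

Put $t=-e^s$. Consider a set $X$ with a complex measure $\mf$ and two functions $p,q:X\to\Cb$, and write $d\mf_s=e^{s(q-p)}d\mf$. We call $(X,p,q,\mf)$ \emph{Cauchy data} if there is a function $N:X\to[1,\infty)$ such that
\begin{equation}\label{data}
\sup_{y\in X}\frac1{|q(x)-p(y)|}\le N(x),\qquad \int_XN\,|d\mf_s|<\infty\quad(s\in\Cb),\qquad \lim_{s\to-\infty}\int_XN\,|d\mf_s|=0 .
\end{equation}
Our choice of data depends on whether $\Lc$ is a lattice of rank two, a line, or a lattice of rank one.

\medskip\noindent
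{\bf (A) Non-real slope.} Let $X=\Nb^2$, with $p,q$ as in (\ref{pqR}), and let $\mf_s$ give the point $(m,n)$ the mass $t^{mn}R_{mn}$.

\medskip
For a real slope we use the invariance of $\mathcal Z$ under $(\ep_1,\ep_2,a,t)\mapsto(\hbar\ep_1,\hbar\ep_2,\hbar a,\hbar^4t)$ and assume that
\[
\ep_1=b>0,\qquad \ep_2=b^{-1},\qquad Q=b+b^{-1},\qquad\Lambda=\{kb+lb^{-1}:\ k,l\in\Zb_{\ge0}\}.
\]
Negative slopes will be reached through $Z^\vee$. Let $\Gamma_b$ be the double gamma function \cite{Barnes} with periods $b^{\pm1}$, normalized by $\Gamma_b(Q/2)=1$. Its inverse is an entire function of order two, continuous in $b$, with one zero at $-kb-lb^{-1}$ for each pair $k,l\ge0$. It satisfies
\begin{gather}
\Gamma_b(z+b^{\pm1})=\sqrt{2\pi}\;\frac{b^{\pm(b^{\pm1}z-1/2)}}{\Gamma(b^{\pm1}z)}\,\Gamma_b(z),\label{shift}\\
\ln\Gamma_b(z)=-\tfrac12\bigl(z-\tfrac Q2\bigr)^2\ln z+\tfrac34z^2+O(z),\qquad z\to\infty,\quad \Re z\ge0.\label{stirling}
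\end{gather}
The double sine function $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$ obeys $S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)S_b(z)$ and has residue $1/2\pi$ at $z=0$. Define
\begin{equation}\label{rho}
\rho(\lambda,\mu)=\frac{g(\lambda)\,S_b(-u)\,S_b(-v)}{\Gamma_b(\mu)\Gamma_b(-\mu)},\qquad g(\lambda)=\Gamma_b(\lambda)\Gamma_b(Q+\lambda),\qquad u=\frac{\lambda+\mu}2,\quad v=\frac{\lambda-\mu}2 .
\end{equation}
The data for a real slope are
\begin{equation}\label{realdata}
X=\{(\lambda,\mu):\lambda\in\gamma,\ \mu\in\Cc(\lambda)\},\qquad p=-\frac{\lambda^2}4,\qquad q=-\frac{\mu^2}4,\qquad d\mf=-\frac{\lambda\,\rho(\lambda,\mu)}{16\pi}\,d\mu\,d\lambda,
\end{equation}
so that $q-p=uv$. The contours $\gamma$ and $\Cc(\lambda)$ involve a number $\kappa$, specified below, and a free parameter $0<\delta<\kappa/8$.

\medskip\noindent
{\bf (B) Irrational $b^2$.} Here $\Lc=\Rb$. Put $\kappa=\min(b,b^{-1})$ and $\zeta(\xi)=\xi+i\delta\xi/(1+\xi)$ for $\xi\ge0$. The contour $\gamma$ consists of the arcs $\kappa+\zeta(\xi)$ and $\kappa+\overline{\zeta(\xi)}$, and goes counterclockwise around the ray $(\kappa,\infty)$.

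For $\lambda=\kappa+\zeta(\xi)$, let $P$ be the path that follows $\zeta$ from $0$ to $\lambda-\kappa$, goes vertically to $\xi+2i\delta$, and then horizontally to $2i\delta$. Let $\Cc(\lambda)=P\cup(-P)$, and let $\Cc(\bar\lambda)$ be its complex conjugate. Both are oriented from $-2i\delta$ to $2i\delta$. For every $\lambda\in\gamma$, the point $-\lambda$ and the set $\lambda-2(\Lambda\setminus\{0\})$ lie to the left of $\Cc(\lambda)$, and their negatives lie to the right.

\medskip\noindent
{\bf (C) Rational $b^2$.} Here $\Lc=\kappa\Zb$, which defines $\kappa>0$. The contour $\gamma$ is the union of the circles $\gamma_j=\{|\lambda-j\kappa|=\delta(1-1/j)\}$, $j\ge2$. For $\lambda\in\gamma_j$, the contour $\Cc(\lambda)$ consists of the circles $|\mu-\lambda+2l\kappa|=\delta/j^2$ with integer $1\le l\le j/2$. They are taken twice if $l<j/2$ and once if $l=j/2$. All circles are oriented counterclockwise.

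\begin{prop}\label{dressing}
In all three cases $(X,p,q,\mf)$ are Cauchy data. Let $w=\Delta(a)$, where $a\notin\Lc$ in case {\rm(A)} and $|\Im a|>2\delta$ in cases {\rm(B)}, {\rm(C)}. Let $f=\sum_kf_kt^k$ be either $Z$ or $\chi(\cdot,w)$. For real $s$ close to $-\infty$, the series $f\circ q$ converges, is $O(N)$, and
\begin{equation}\label{dress}
f(z)=f_0(z)+\int_X\frac{f(q(y))\,d\mf_s(y)}{z-p(y)}
\end{equation}
for $z\in q(X)$. For $f=Z$ this also holds at $z=w$. Moreover,
\begin{equation}\label{moments}
\int_XZ(q)\,d\mf_s=R_{11}t,\qquad \int_X\chi(q,w)\,d\mf_s=Z^\vee(w)-1 .
\end{equation}
\end{prop}

\begin{proof}[Proof in case {\rm(A)}]
The product in (\ref{pqR}) runs over $4mn-2$ distinct nonzero lattice points, and the $j$th smallest has modulus at least $\sqrt j/C$. Hence $|R_{mn}|\le C^{mn}/(mn)!$. Next,
\[
4\ep_1\ep_2\,(q_{mn}-p_{m'n'})=\lambda_{m'-m,\,n'+n}\,\lambda_{m'+m,\,n'-n}
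\]
is a product of two nonzero lattice points. So (\ref{data}) holds with a constant $N$. The numbers $w-p_{mn}$ and $w-q_{mn}$ are also bounded away from zero. Induction in (\ref{rec}) gives $\sup_X|f_k(q)|\le C^{k+1}$. Multiplying the recursion by $t^k$ and summing yields (\ref{dress}). The coefficient of $t^k$ in $\int f(q)\,d\mf_s$ is $\lim_{z\to\infty}zf_k(z)$ for $k\ge1$, so (\ref{moments}) follows from (\ref{infty}) and (\ref{bil}).
\end{proof}

Cases (B) and (C) occupy the rest of this section. We write $\hat f(\lambda)=f(\Delta(\lambda))$, $L=\Re\lambda$ and $d(z)=\dist(z,\Lc)$, and denote by $\Sigma$ the strip $|\Im z|\le2\delta$.

\subsection{Estimates}

Shifting the argument of $S_b$ repeatedly by $b$, and using $|2\sin\pi b(jb-z)|\ge4b\,d(z)$ for $j\in\Zb$, we get for $z\in\Sigma$
\begin{equation}\label{sine}
|S_b(z)|\le Ce^{C\Re z}\quad(\Re z\ge1),\qquad\quad |S_b(-z)|\le\bigl(C/d(z)\bigr)^{C(1+|\Re z|)}\quad(\Re z\ge-Q).
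\end{equation}

\begin{lemma}\label{lemrho}
For fixed $s\in\Cb$ and large $L$ one has $|\rho\,e^{suv}|\le L^{-\kappa L/2}$ on $X$. Conditions (\ref{data}) hold with $N=Ce^{CL}$ for every sufficiently large $C$.
\end{lemma}
\begin{proof}
The contours avoid the poles of $\rho$, so $\rho$ is bounded for bounded $L$. Let $L$ be large. In case (B) we may assume by symmetry that $\Im\lambda>0$ and $\mu\in P$. Put $M=|\Re\mu|$. By construction,
\[
L-M\ge\kappa,\qquad d(u)\ge\delta/4 .
\]
In case (C), $d(v)=\delta/(2j^2)$. In case (B), either $\kappa/2\le\Re v\le3\kappa/4$, where $S_b(-v)$ is bounded, or $d(v)\ge1/(CL^2)$. Therefore (\ref{sine}) gives
\[
\ln|S_b(-u)S_b(-v)S_b(Q+\mu)|\le CL+C(L-M)\ln L .
\]
The product on the left is $\rho\,g(\mu)/g(\lambda)$. By (\ref{stirling}), $\ln|g(\lambda)|=-L^2(\ln L-\frac32)+O(L)$ in $\Sigma$. Since $1/g$ is entire and $M\le L$, it follows that $\ln|g(\lambda)/g(\mu)|\le-(L^2-M^2)(\ln L-\frac32)+CL$. Finally, $|uv|\le C(L^2-M^2)$. Altogether,
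\[
\ln|\rho\,e^{suv}|\le-(L^2-M^2)(\ln L-C)+C(L-M)\ln L\le-\tfrac12\kappa L\ln L .
\]

The length of $\Cc(\lambda)$ is $O(L)$, so the second condition in (\ref{data}) holds. The third follows by dominated convergence, because $4\Re(uv)\ge L^2-M^2-\delta^2>0$ everywhere on $X$. For the first, note that the points $\pm\mu$ lie outside $\gamma$, at distance at least $1/(CL^2)$ from it. In case (B) this is because $\Im\zeta$ increases with derivative $\delta/(1+\xi)^2$. In case (C) it is because the radius of $\gamma_j$ exceeds that of $\gamma_{j-2}$ by at least $2\delta/j^2$.
\end{proof}

\begin{lemma}\label{lemcoef}
Let $k\ge1$. Then $f_k(z)\prod_{mn\le k}(z-p_{mn})$ is a polynomial in $z$ that depends continuously on $b>0$. For every $d>0$,
\begin{equation}\label{coef}
|\hat f_k(\lambda)|\le C^k/|\lambda|\quad\text{if }|\Im\lambda|\ge d,\qquad\quad |f_k(z)|\le C^k/z\quad\text{if }z\ge1+2|w| ,
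\end{equation}
where $C$ is locally uniform in $b$.
\end{lemma}
\begin{proof}
The coefficient $Z_k^\vee(\Delta(\lambda))$ is the sum (\ref{nek}) for the background $(b,-b^{-1})$. It has at most $C^k$ terms. In each denominator, the $2k$ factors with $\alpha=\beta$ have modulus at least $\min(b,b^{-1})$. The other $2k$ factors differ from $\pm\lambda$ by real numbers of modulus at most $kQ$. For $|\Im\lambda|\ge d$, their moduli are at least $\max(d,|\lambda|-kQ)\ge d|\lambda|/(d+kQ)$. Hence $Z_k^\vee$ is continuous in $b$ in this region, and $|Z_k^\vee(\Delta(\lambda))|\le C^k/|\lambda|^2$.

If $z=\Delta(\lambda)$, then $z+k=\Delta(\lambda')$ with $\lambda'^2=\lambda^2-4k$. We have $|\Im\lambda'|\ge|\Im\lambda|$ and $|\lambda'|^2=|\lambda-2\sqrt k|\,|\lambda+2\sqrt k|\ge d|\lambda|$. For $z>0$ we also have $|\lambda'|^2\ge4z$. Induction in the second formula of (\ref{bil}) now shows that $Z_k$ is regular at every $b>0$ for non-real $\lambda$, and that it obeys (\ref{coef}). By (\ref{rec}), $Z_k\prod(z-p_{mn})$ is a polynomial with coefficients rational in $b$. These are therefore regular for $b>0$.

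For $\chi_k$, the polynomial is obtained from (\ref{chi}) by exact division by $z-w+k$, so it is continuous in $b$. The right side of (\ref{chi}) is bounded by $C^k$, which gives the second bound. For the first, write $4|z-w+k|=|\lambda^2-a^2-4k|$. The points $\pm\sqrt{a^2+4k}$ approach the real axis, so this is at least $d|\lambda|/2$ for large $k$. Each of the finitely many remaining $\hat\chi_k$ is a rational function with real poles that vanishes at infinity.
\end{proof}

By continuity, the limits at $z=\infty$ in (\ref{infty}) and (\ref{bil}) remain valid for all $b>0$.

\subsection{Cancellation of poles}

Introduce the even entire function $E$, and the even function $F$, by
\[
E(\lambda)=\frac1{\Gamma_b(Q+\lambda)\Gamma_b(Q-\lambda)}=\frac{S_b(\lambda)}{g(\lambda)},\qquad F(\lambda)=E(\lambda)\,e^{s\Delta(\lambda)}\hat f(\lambda).
\]
The function $E$ has one zero at each of the points $\pm\lambda_{m,n}$, $m,n\ge1$. From now on $s$ is real and close to $-\infty$.

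\begin{lemma}\label{lemF}
The function $F$ is holomorphic in $\Sigma$, is continuous in $b$, and is $O(\exp C|\lambda|^4)$ there. For $\lambda\in\Sigma$ with $L\ge1$ one has $|S_b(\lambda)\hat f(\lambda)|\le Ce^{CL}$. If $b^2\notin\Qb$, then
\begin{equation}\label{node}
F(mb+nb^{-1})=(-1)^{mn}F(mb-nb^{-1}),\qquad m,n\in\Zb .
\end{equation}
\end{lemma}
\begin{proof}
The term $\hat f_0$ is holomorphic and bounded in $\Sigma$. Let $k\ge1$. By Lemma~\ref{lemcoef}, $E\hat f_ke^{-\lambda^4}$ is holomorphic in $\Sigma$, vanishes at both ends of the strip, and is bounded by $C^k$ on its boundary. The maximum principle extends this bound to $\Sigma$, and summing over $k$ gives the first claim. In particular, $|\hat f_k|\le C^k$ for $|L|\le1$, where $E$ has no zeros. The same argument, applied to $S_b\hat f_ke^{-C\lambda}$ in the half-strip $L\ge1$, gives the second claim.

It suffices to prove (\ref{node}) for $m,n\ge1$. From (\ref{shift}) one obtains
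\[
\frac{\Gamma_b(z)\,\Gamma_b(z+2mb+2nb^{-1})}{\Gamma_b(z+2mb)\,\Gamma_b(z+2nb^{-1})}=\prod_{k=0}^{2m-1}\prod_{l=0}^{2n-1}\frac1{z+kb+lb^{-1}} .
\]
Comparing residues at $z=Q-\lambda_{m,n}$ gives $R_{mn}E'(\lambda_{m,n})=\Delta'(\lambda_{m,n})E(\lambda_{m,-n})$. The recursion says that $\Res_{z=p_{mn}}f=t^{mn}R_{mn}f(q_{mn})$. Since $t^{mn}e^{sp_{mn}}=(-1)^{mn}e^{sq_{mn}}$, these two formulas imply (\ref{node}).
\end{proof}

It follows that $f\circ q=O(N)$. In case (B), $\hat f$ is holomorphic near the paths $\Cc(\lambda)$, and (\ref{coef}) bounds it outside a compact set. In case (C), $d(\mu)\ge\delta/4$ on $\Cc(\lambda)$, so we can bound $1/S_b(\mu)=S_b(Q-\mu)$ by (\ref{sine}).

Now define the jump operator
\[
(\Rc f)(\lambda)=\frac i4\int_{\Cc(\lambda)}\rho(\lambda,\mu)\,e^{suv}\hat f(\mu)\,d\mu,\qquad\lambda\in\gamma .
\]
The next lemma states that $f$ solves a nonlocal Riemann-Hilbert problem on $\gamma$.

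\begin{lemma}\label{lemRH}
The function $\hat f-\Rc f$ continues holomorphically to the interior of $\gamma$. In case {\rm(B)} the continuation is $O(\exp CL^4)$.
\end{lemma}
\begin{proof}
Put $\omega(\mu)=4\sin(\pi b\mu)\sin(\pi\mu/b)=-S_b(Q+\mu)/S_b(\mu)$ and
\[
\Phi(\lambda,\mu)=S_b(-u)\,S_b(-v)\,\omega(\mu)F(\mu).
\]
This is an even function of $\mu\in\Sigma$, with poles in the two sets $\lambda-2\Lambda$ and $-\lambda+2\Lambda$. We have $\omega(\mu)E(\mu)=-1/(\Gamma_b(\mu)\Gamma_b(-\mu))$ and $\Res_{\mu=\lambda}\Phi=-e^{s\Delta(\lambda)}\hat f(\lambda)/(\pi g(\lambda))$. Therefore
\begin{equation}\label{Idef}
\hat f-\Rc f=-\frac\pi2\,g(\lambda)e^{-s\Delta(\lambda)}I(\lambda),\qquad I(\lambda)=2\Res_{\mu=\lambda}\Phi+\frac1{2\pi i}\int_{\Cc(\lambda)}\Phi\,d\mu .
\end{equation}
As $g$ is holomorphic for $L>0$, it is enough to study $I$.

\emph{Step 1.} For a positive $V\notin\Lambda$, we claim that
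\[
J_V(\lambda)=\sum_{v\in\Lambda,\ v<V}\Res_{\mu=\lambda-2v}\Phi
\]
is holomorphic for $L<V$, $|\Im\lambda|<2\delta$. Its only possible poles there are the points $\lambda_*\in\Lambda$, $\lambda_*<V$.

Suppose first that $b^2\notin\Qb$. The poles of $S_b$ are then simple, and the residue at $-kb-lb^{-1}$ is
\[
\sigma_{k,l}=\frac{(-1)^{kl+k+l}}{2\pi\prod_{j=1}^k2\sin(\pi jb^2)\,\prod_{j=1}^l2\sin(\pi jb^{-2})}.
\]
So $J_V$ has at most a simple pole at $\lambda_*=mb+nb^{-1}$, with residue
\[
-2\sum_{k=0}^m\sum_{l=0}^n\sigma_{k,l}\,\sigma_{m-k,n-l}\;\omega(\mu_{kl})F(\mu_{kl}),\qquad \mu_{kl}=(2k-m)b+(2l-n)b^{-1}.
\]
The substitution $l\mapsto n-l$ multiplies $\sigma_{k,l}\sigma_{m-k,n-l}$ by $(-1)^{mn}$. By (\ref{node}) it multiplies $F(\mu_{kl})$ by the same sign, and it changes the sign of $\omega(\mu_{kl})$. Hence the residue is zero.

If $b^2\in\Qb$, let $\lambda$ run over a small circle around $\lambda_*$. There $J_V(\lambda)$ is a sum of integrals of $\Phi$ over small circles, and the same circles serve for all nearby values of $b$. Thus $J_V$ is a uniform limit, on this circle, of functions holomorphic inside it. The claim follows.

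\emph{Step 2: case {\rm(C)}.} Let $|\lambda-j\kappa|<\delta$ and $V=(j+\frac12)\kappa$. Then $J_V=\sum_{l=0}^jr_l$, where $r_l=\Res_{\mu=\lambda-2l\kappa}\Phi$. The only poles of $\Phi$ near $(j-2l)\kappa$ are $\lambda-2l\kappa$ and $-\lambda+2(j-l)\kappa$. The sum of their residues is an integral over a fixed circle, so it is holomorphic in $\lambda$. Since $\Phi$ is even, this sum is $r_l-r_{j-l}$. With the multiplicities chosen in $\Cc(\lambda)$, it follows that $I-J_V$ is holomorphic inside $\gamma_j$. By Step 1, so is $I$.

\emph{Step 3: case {\rm(B)}.} Here $2\pi iI(\lambda)$ is the integral of $\Phi$ along any path in $\Sigma$ from $-2i\delta$ to $2i\delta$ that has all of $\lambda-2\Lambda$ on its left and all of $-\lambda+2\Lambda$ on its right. This defines a holomorphic function for $|\Im\lambda|<2\delta$, except at the points $\lambda_*\in\Lambda$ where the two sets meet. Near such a point, choose $V>\lambda_*$ and move the path across the poles $\lambda-2v$ with $v<V$. This produces $J_V$ and an integral whose path is no longer pinched. Hence $I$ is holomorphic at $\lambda_*$.

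To bound $I$, let $L\ge1$ and $0<\Im\lambda\le3\delta/2$. Use the polygonal path through $0$, $L+1$, $L+1+2i\delta$, $2i\delta$, together with its negative. On its vertical side $\Re v=-\frac12$, so $S_b(-v)$ is bounded. All other double sine factors are bounded by (\ref{sine}). With Lemma~\ref{lemF} we get
\[
\ln|I(\lambda)|\le CL^4+CL\ln\bigl(C/|\Im\lambda|\bigr).
\]
The conjugate path gives the same bound for $-3\delta/2\le\Im\lambda<0$. Now $\ln|I|$ is subharmonic, and $\ln|\Im\lambda|$ is locally integrable. Averaging over discs of radius $\delta/2$ gives $\ln|I|\le CL^4$ for $|\Im\lambda|\le\delta$ and large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dressing} in cases {\rm(B)} and {\rm(C)}]
The map $\Delta$ is conformal in the right half-plane, and $w$ and the points of $q(X)$ lie outside $\Delta(\gamma)$. For $z$ outside $\Delta(\gamma)$, the integral in (\ref{dress}) is
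\[
T(z)=\frac1{2\pi i}\int_\gamma\frac{(\Rc f)(\lambda)\,d\Delta(\lambda)}{z-\Delta(\lambda)} .
\]
By Lemma~\ref{lemrho}, $\Rc f$ decays faster than any exponential along $\gamma$. By Lemma~\ref{lemRH}, $H=\hat f-\hat f_0-\Rc f$ is holomorphic inside $\gamma$.

In case (B), $\lambda H$ is bounded on $\gamma$ by (\ref{coef}), and it is $O(\exp CL^4)$ inside. The interior of $\gamma$ lies in a strip, so $\lambda H$ is bounded there by the Phragm\'en-Lindel\"of theorem. By Cauchy's theorem we may replace $\Rc f$ with $\hat f-\hat f_0$ in $T$. Outside $\Delta(\gamma)$, the function $f-f_0$ is holomorphic and $O(|z|^{-1/2})$. Hence $T=f-f_0$.

In case (C), the integral over $\gamma_j$ is the principal part of $f$ at $z=\Delta(j\kappa)$. So $f-f_0-T$ is entire. As a function of $\lambda$, it tends to zero at infinity outside $\Sigma$. At points of $\Sigma$ with $d(\lambda)\ge2\delta$ it is $O(e^{C|\lambda|})$, by Lemma~\ref{lemF} and (\ref{sine}). The maximum principle extends this bound to all of $\Sigma$. The theorems of Phragm\'en-Lindel\"of and Liouville again give $T=f-f_0$.

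This proves (\ref{dress}). Multiply $T=f-f_0$ by $z$ and let $z\to+\infty$. Since $\Re p<0$, the left side tends to $\int f(q)\,d\mf_s$. On the right side, the second bound in (\ref{coef}) allows us to take the limit term by term. This gives (\ref{moments}).
\end{proof}

\section{Fredholm determinant representation}\label{sec3}

\subsection{Determinant of the Cauchy kernel}

Take any of the data (A), (B), (C). A kernel with $|A(x,y)|\le CN(x)$ acts on functions of size $O(N)$ by integration against $d\mf_s(y)$. Its Fredholm determinant is
\begin{equation}\label{fred}
\det(1-A)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{X^k}\det\bigl(A(x_i,x_j)\bigr)_{i,j=1}^k\ d\mf_s(x_1)\cdots d\mf_s(x_k).
\end{equation}
This is the classical determinant of the bounded kernel $A(x,y)/N(x)$ for the finite measure $N\,d\mf_s$. It is entire in $s$ by Hadamard's inequality. If it is nonzero, then $1-A$ is invertible, and for bounded functions $\alpha,\beta$ on $X$
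\begin{equation}\label{rankone}
\det(1-A+\alpha\otimes\beta)=\det(1-A)\Bigl(1+\int_X\beta\cdot(1-A)^{-1}\alpha\;d\mf_s\Bigr).
\end{equation}
Here $\alpha\otimes\beta$ has the kernel $\alpha(x)\beta(y)$.

\begin{lemma}\label{lemD}
Let $K(x,y)=1/(q(x)-p(y))$. Then $\det(1-K)=\exp(-R_{11}t)$.
\end{lemma}
\begin{proof}
Denote the determinant by $D(s)$. Differentiation in $s$ inserts the factor $\sum_i(q(x_i)-p(x_i))$ into the $k$th integral in (\ref{fred}). For any permutation $\pi$, this factor equals $\sum_i1/K(x_i,x_{\pi(i)})$. Expanding the determinant over permutations, we find
\[
\sum_i\bigl(q(x_i)-p(x_i)\bigr)\cdot\det\bigl(K(x_i,x_j)\bigr)=\partial_\theta\det\bigl(K(x_i,x_j)+\theta\bigr)\big|_{\theta=0}.
\]
Thus $D'(s)=\partial_\theta\det(1-K-\theta\,1\otimes1)|_{\theta=0}$. By (\ref{data}), $D(s)\to1$ as $s\to-\infty$, so $1-K$ is invertible for $s$ close to $-\infty$. There (\ref{dress}) gives $(1-K)^{-1}1=Z\circ q$. By (\ref{rankone}) and (\ref{moments}),
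\[
D'(s)/D(s)=-\int_XZ(q)\,d\mf_s=-R_{11}t .
\]
Since $\partial_st=t$, integration from $-\infty$ proves the formula for these $s$. Both sides are entire in $s$.
\end{proof}

\subsection{Relation to the partition function}

Let $w=\Delta(a)$ and $s$ be as in Proposition~\ref{dressing}. Equation (\ref{dress}) gives
\[
(1-K)^{-1}1=Z(q),\qquad (1-K)^{-1}\frac1{q-w}=\chi(q,w).
\]
Substitute these into (\ref{rankone}). Evaluate the first integral by (\ref{dress}) at $z=w$, and the second by (\ref{moments}). With Lemma~\ref{lemD} we obtain
\begin{equation}\label{two}
\det\Bigl(1-K+1\otimes\frac1{w-p}\Bigr)=e^{-R_{11}t}Z(w),\qquad
\det\Bigl(1-K+\frac1{q-w}\otimes1\Bigr)=e^{-R_{11}t}Z^\vee(w).
\end{equation}
The left sides are entire in $s$, and the right sides are power series in $t=-e^s$ that converge near $0$. Hence the determinants are $2\pi i$-periodic in $s$, the series converge for all $t$, and (\ref{two}) holds for all $s$.

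In case (C) the condition $|\Im a|>2\delta$ can be weakened to $d(a)>2\delta$. Indeed, this larger set is connected, and the determinants are holomorphic in $a$ on it. Their periodicity in $s$ and the formulas for their Laurent coefficients in $t$ extend by analytic continuation.

The first kernel in (\ref{two}) is the kernel $K_a$ of (\ref{main}). To the negative slope $(\ep_1,\ep_2)=(b,-b^{-1})$ we assign the set $X$ and the measure $\mf$ of (\ref{realdata}), together with
\begin{equation}\label{negdata}
p=\mu^2/4,\qquad q=\lambda^2/4 .
\end{equation}
This replaces $(p,q,w)$ by $(-q,-p,-w)$ and preserves $\mf_s$. Then $K_a$ is the transpose of the second kernel in (\ref{two}), so it has the same series (\ref{fred}). We have proved the following theorem.

\begin{theo}\label{thmain}
Let $\ep_1,\ep_2\in\Cb^*$ be arbitrary, and let $a\notin\Lc=\overline{\Zb\ep_1+\Zb\ep_2}$. If the slope is not real, take the data {\rm(A)}. If it is real, rescale to $(\ep_1,\ep_2)=(b,\pm b^{-1})$ and take the data (\ref{realdata}) with $2\delta<\dist(a,\Lc)$, modified by (\ref{negdata}) for the lower sign. Then the series $\mathcal Z(t\,|\,a)$ converges for all $t$, and for $t=-e^s$, $s\in\Cb$,
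\[
\mathcal Z(t\,|\,a)=\exp\Bigl(\frac t{2\ep_1^2\ep_2^2}\Bigr)\det(1-K_a),\qquad
K_a(x,y)=\frac1{q(x)-p(y)}-\frac1{\Delta(a)-p(y)},
\]
where $K_a$ acts on functions on $X$ by integration against $e^{s(q-p)}d\mf$.
\end{theo}

\begin{rmk}
For a negative irrational slope, the poles $\pm\lambda_{m,n}$ of the coefficients $Z_k$ are dense in the excluded line $\Lc$. For a non-real or rational slope, the excluded set is discrete.
\end{rmk}

\begin{rmk}\label{rmksd}
In the self-dual case $b=\kappa=1$, and $\Gamma_1(z)=(2\pi)^{(z-1)/2}/G(z)$ with the Barnes function $G$. The weight becomes
\[
\rho(\lambda,\mu)=\frac1{2\pi}\,\frac{G(\mu)\,G(-\mu)\,G(2+u)\,G(2+v)}{G(\lambda)\,G(\lambda+2)\,G(-u)\,G(-v)} .
\]
\end{rmk}

\begin{rmk}
In the language of \cite{DJKM}, $\det(1-K)$ is a KP tau function of soliton type, with first time $s$ and all higher times set to zero. Then (\ref{two}) are Sato's formulas for the wave function and its adjoint. The spectral parameter is $\Delta(a)$, and taking the adjoint reverses the sign of $\ep_2$.
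\end{rmk}

\section{Series expansions and the dual partition function}\label{sec4}

\subsection{Cauchy minors}

The kernel $K_a$ differs from $K$ by the diagonal factors $\Delta(a)-q(x)$ and $1/(\Delta(a)-p(y))$. Its minors are therefore given by the Cauchy determinant formula. In case (A) this turns (\ref{fred}) into an explicit sum.

\begin{theo}\label{thseries}
For $\ep_1/\ep_2\notin\Rb$, $a\notin\Lc$ and $t\in\Cb$,
\begin{equation}\label{series}
\mathcal Z(t\,|\,a)=e^{R_{11}t}\sum_{S\subset\Nb^2}\ \prod_{(m,n)\in S}\Bigl(-\frac{R_{mn}t^{mn}}{mn}\,\frac{a^2-\lambda_{m,-n}^2}{a^2-\lambda_{m,n}^2}\Bigr)\prod_{\{x,y\}\subset S}\frac{(p_x-p_y)(q_x-q_y)}{(p_x-q_y)(q_x-p_y)} .
\end{equation}
The sum runs over finite subsets and converges absolutely, and the last product runs over unordered pairs of distinct elements. As an identity of formal series in $t$, (\ref{series}) holds whenever $\ep_1/\ep_2\notin\Qb$.
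\end{theo}
\begin{proof}
The term labeled by $S$ is the contribution of the principal minor on $S$ to (\ref{fred}), since $q_{mn}-p_{mn}=mn$. At each order in $t$, (\ref{series}) is an identity between finite sums of rational functions. None of their denominators vanishes identically in $a$ unless the slope is rational.
\end{proof}

For example, the sets $\varnothing$ and $\{(1,1)\}$ reproduce the one-instanton term $Z_1=2/\bigl(\ep_1\ep_2((\ep_1+\ep_2)^2-a^2)\bigr)$.

\subsection{Young diagrams}

The kernel of \cite{GL17} has two off-diagonal blocks $\mathsf a,\mathsf d$, and its principal minors are the individual terms of the Nekrasov sum. In particular, if $\mathsf p$ and $\mathsf h$ are the two sets of Frobenius coordinates of a diagram $Y$, then at $t=1$
\begin{equation}\label{minors}
Z_{Y,\varnothing}=(-1)^{\sharp(\mathsf p)}\det\mathsf a^{\,\mathsf p}_{\,\mathsf h}\,\det\mathsf d^{\,\mathsf h}_{\,\mathsf p}.
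\end{equation}
This property cannot be kept away from the self-dual point.

\begin{prop}\label{nogo}
Let $\ep_1+\ep_2\ne0$, and let $\ep_1/\ep_2\notin\Qb_{>0}$, so that the terms $Z_{Y,\varnothing}$ are defined. For all but finitely many $a$, there are no matrices $\mathsf a,\mathsf d$ that satisfy (\ref{minors}) for all $Y$.
\end{prop}
\begin{proof}
Transposition of diagrams exchanges $\ep_1$ and $\ep_2$, so we may assume that $|\ep_1|\le|\ep_2|$. Consider the ten diagrams $Y=(l-1,k)$, $0\le k<l\le4$, with at most two rows and three columns. Let $W$ be the symmetric $5\times5$ matrix with zero diagonal and $W_{kl}=Z_{Y,\varnothing}$.

The corresponding minors of $\mathsf a$ are all the minors of a $3\times2$ matrix. Up to signs that depend only on $Y$, they are the Pl\"ucker coordinates $\pi_{kl}$ of a plane in $\Cb^5$. The same holds for the transpose of $-\mathsf d$, with the same signs. So (\ref{minors}) implies $W_{kl}=\pi_{kl}\pi'_{kl}$, where $\pi,\pi'$ are skew-symmetric matrices of rank two. Then $W$ has rank at most four, and $\det W=0$.

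It remains to show that $\det W$ is a nonzero rational function of $a$. By (\ref{nek}),
\[
Z_{Y,\varnothing}=C_Y\prod_{(i,j)\in Y}\frac1{(a+i\ep_1+j\ep_2)\bigl(a+(i-1)\ep_1+(j-1)\ep_2\bigr)},
\]
where $C_Y\ne0$ does not depend on $a$. At $a=-2\ep_1-3\ep_2$ the box $(2,3)$ produces a pole, and this box occurs only in $W_{34}$. Under our assumptions, the only other factor that can vanish there is $a+2\ep_2$, which happens for $\ep_2=-2\ep_1$. It comes from the box $(1,3)$, which occurs exactly when $l=4$. In that case we remove it by rescaling the last row and column of $W$.

Now $W_{34}$ has a simple pole, and the other off-diagonal entries are finite and nonzero. The part of $\det W$ that is quadratic in $W_{34}$ equals $-2W_{34}^2W_{01}W_{02}W_{12}$. Hence $\det W$ has a double pole.
\end{proof}

\subsection{Dual partition function}

We return to (\ref{dual}). Only the summability of the weights $c_n$ matters below, so the convention for the one-loop factor is irrelevant. For a negative slope $(b,-b^{-1})$ one may take
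\[
\mathcal Z_{\text{1-loop}}(a)=\Gamma_b(b+a)\Gamma_b(b-a)=\Gamma_b(b+a)\Gamma_b(b^{-1}+a)\,S_b(b-a).
\]
At $b=1$ this is the factor $1/\bigl(G(1+a)G(1-a)\bigr)$ of \cite{GL17}, where $a=2\nu$. For $a\notin\Lc$, (\ref{stirling}) and (\ref{sine}) give $\ln|c_n|\le-4b^2n^2\ln|n|+O(n^2)$. Thus $\sum_n|c_n|<\infty$ for every negative slope, all $\eta$ and all $t\neq0$.

\begin{theo}\label{thdual}
Let $\ep_1,\ep_2\in\Cb^*$, $a\notin\Lc$ and $t=-e^s$, and take the data of Theorem~\ref{thmain}. Suppose that the perturbative series $\Theta=\sum_nc_n$ converges absolutely. Then so does (\ref{dual}), and for $\Theta\ne0$
\[
\mathcal Z^{\rm dual}(t\,|\,a,\eta)=\Theta\,\exp\Bigl(\frac t{2\ep_1^2\ep_2^2}\Bigr)\det\bigl(1-K^{\rm dual}\bigr),
\]
where
\[
K^{\rm dual}(x,y)=\frac1{q(x)-p(y)}-\frac1\Theta\sum_{n\in\Zb}\frac{c_n}{\Delta(a+2n\ep_1)-p(y)} .
\]
The right side is linear in $(c_n)$ and extends to $\Theta=0$ by continuity.
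\end{theo}
\begin{proof}
All points $a+2n\ep_1$ lie at the same distance from $\Lc$. Hence the same data serve for all $n$, and the functions $1/(\Delta(a+2n\ep_1)-p)$ are bounded uniformly in $n$. By Lemma~\ref{lemD} and (\ref{rankone}), the determinant is a continuous affine function of this rank one part of the kernel. For negative slopes we apply these two results to the transposed kernel. Since $\sum_nc_n/\Theta=1$, we get
\[
\Theta\det\bigl(1-K^{\rm dual}\bigr)=\sum_{n\in\Zb}c_n\det\bigl(1-K_{a+2n\ep_1}\bigr),
\]
and the series converges absolutely. Theorem~\ref{thmain} completes the proof.
\end{proof}

For $\ep_1=-\ep_2=1$, the dual partition function is the Painlev\'e III ($D_8$) tau function \cite{GL17}. Theorem~\ref{thdual} and Remark~\ref{rmksd} therefore give a second determinant formula for it, with a scalar kernel, for all $a\notin\Zb$.

\end{document}
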